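\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up for 2D fractional INS equations]{Finite time blow-up for 2D fractional inhomogeneous Navier-Stokes equations with large density jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\frac12<\alpha<1$ we construct a finite time singularity of the 2D incompressible inhomogeneous Navier-Stokes (INS) equations with dissipation $(-\Delta)^\alpha$. The fluid starts from rest, and its density takes two positive values separated by $C^{1,\mu}$ curves. The force is a fixed smooth field, supported away from the density patch, times a function of time with arbitrarily small $L^q$-norm, where $q<\frac{\alpha}{2\alpha-1}$. The unique strong solution has bounded energy, but its velocity becomes unbounded and the patch boundary loses its tangent at one point. By rescaling we also obtain a solution of the unforced equations which belongs to the $L^2_t(L^p)$-maximal regularity class and blows up in finite time. The case of zero force together with finite energy remains open.
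\end{abstract}
\maketitle

\section{Introduction}

This paper is about singularities of the 2D fractional inhomogeneous Navier-Stokes (abbr. INS) system
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\partial_t\rho+\Div(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+\Lambda^{2\alpha}u+\nabla\pi=f,\\
\Div u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $x\in\RR^2$, the unknowns $\rho,u,\pi$ are the density, the velocity and the pressure, $f$ is a given force, and $\Lambda^{2\alpha}=(-\Delta)^\alpha$. If $\rho\equiv1$, the vorticity obeys a maximum principle. Smooth solutions are then global for every $\alpha\in(0,1]$ and every force that is smooth in space and integrable in time.

When $\alpha=1$, rough density is known to be harmless for the unforced system. Danchin and Mucha \cite{DM12} treated small density jumps by a Lagrangian method. Paicu, Zhang and Zhang \cite{PZZ} proved global well-posedness for any density bounded between two positive constants, and vacuum was admitted in \cite{DM19,HSWZ}. The \emph{density patch problem} of Lions \cite{Lions} asks whether an interface between two constant densities keeps its regularity. For $\alpha=1$ it has been answered positively in many settings, see \cite{GG,LZ,DM19,SV}.

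When $\frac12<\alpha<1$, Li, Miao and Xue \cite{LMX} obtained global solutions with large velocity, and the persistence of $C^{1,\mu}$ patches, if the density is close enough to a constant. They asked in effect whether this smallness can be dropped, as in \cite{PZZ,DM19}, and pointed to the obstacle: the energy is supercritical for the scaling
\begin{equation}\label{scaling}
(\rho,u,f)(t,x)\mapsto\big(\rho,\ \lambda^{2\alpha-1}u,\ \lambda^{4\alpha-1}f\big)(\lambda^{2\alpha}t,\lambda x).
\end{equation}

Singularities have recently been constructed for several other incompressible models. C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ1} treated the 3D Navier-Stokes equations with dissipation of small order and a force in $L^1_t(C^{1,\ep})$. C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa \cite{CLM} treated the 2D inhomogeneous Euler equations, with sources in both the mass and the momentum equation. For the 3D Euler equations without force, and the 3D Navier-Stokes equations with smooth force, we refer to \cite{ABC,LR} and the references therein. We know of no earlier singularity for \eqref{INS} with $\frac12<\alpha<1$ and density bounded from above and below.

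We call $(\rho,u,\nabla\pi)$ a \emph{strong solution} on $[0,1)$ if for each $T<1$
\[
u\in C([0,T];L^2),\qquad \partial_tu,\ \Lambda^{2\alpha}u,\ \nabla\pi\in L^2(0,T;L^2),\qquad\nabla u\in L^2(0,T;L^\infty),
\]
and $\rho_0$ is transported by the flow of $u$. Our main result is the following.

\begin{theorem}\label{main}
Let $\frac12<\alpha<1$ and $1\le q<\frac{\alpha}{2\alpha-1}$. There exist $K_0>1$ and a vector field $\phi\in C_c^\infty(\{|x|>3\})$ such that, for every $K\ge K_0$ and $\delta>0$, one can find
\begin{itemize}
\item bounded simply-connected $C^{1,\mu}$-domains $D_2\subset D_1\subset\{x_2>0\}$, for some $\mu>0$, whose boundaries meet each other and the $x_1$-axis only at the origin;
\item a function $g\in C^\infty([0,1))$ with $\|g\|_{L^q(0,1)}\le\delta$,
\end{itemize}
with the following property. Let $\Omega_0$ be the union of $D_1\setminus\overline{D_2}$ and its mirror image in the $x_1$-axis, and let
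\[
\rho_0=K1_{\Omega_0}+1_{\Omega_0^c},\qquad u_0=0,\qquad f(t,x)=g(t)\phi(x).
\]
Then \eqref{INS} has a unique strong solution on $[0,1)$, and:
\begin{enumerate}
\item $u\in L^\infty(0,1;L^2)\cap L^2(0,1;\dot H^\alpha)$, and the patch stays in $\{|x|<3\}$;
\item $\int_0^1|\nabla u(t,0)|\,\dd t=\infty$, and
\begin{equation}\label{rate}
0<\limsup_{t\to1}\,(1-t)^{1-\frac1{2\alpha}}\|u(t)\|_{L^\infty}<\infty;
\end{equation}
\item the images of $\partial D_1$ and $\partial D_2$ under the flow are $C^{1,\mu}$ curves for $t<1$. As $t\to1$ they converge uniformly to curves which, near the origin, lie in the cone $\{x_2\ge|x_1|\tan\frac\pi8\}$. In particular the limit curves are not $C^1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The space $L^q_t(L^2)$ is invariant under \eqref{scaling} exactly when $q=\frac\alpha{2\alpha-1}$. The range of $q$ in Theorem \ref{main} is therefore nonempty precisely when the energy is supercritical. For $\alpha<\frac23$ one may take $q=2$, so that $f$ is small in $L^2_t(L^p)$ for every $p$. This is the space in which the source terms are estimated in \cite{LMX}.
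\end{remark}

The force never touches the patch, and acts on it only from a distance. By zooming in on the singular point we can send it to infinity. This gives blow-up without force, in the $L^p$ part of the solution class of \cite{LMX}.

\begin{theorem}\label{free}
Let $\frac12<\alpha<1$. There exist $K>1$ and a solution of \eqref{INS} on $[0,1)\times\RR^2$ with $f=0$ and $1\le\rho\le K$ which satisfies \eqref{rate}, although for all $T<1$ and $\frac2{2\alpha-1}<p<\infty$
\[
u\in L^\infty(0,T;\dot H^1\cap L^p\cap L^\infty),\quad \partial_tu,\ \Lambda^{2\alpha}u,\ \nabla\pi\in L^2(0,T;L^p),\quad\nabla u\in L^2(0,T;L^\infty).
\]
\end{theorem}

\begin{remark}\label{limits}
These results fall short of deciding whether \emph{unforced} solutions of \emph{finite energy} can blow up. In Theorem \ref{main} the function $g$ is unbounded near $t=1$, the jump is large, and the initial curves touch at one point. In Theorem \ref{free} we assert neither finite energy nor uniqueness, and the solution is driven by the pressure from spatial infinity. Serrin's examples \cite{Serrin} for constant density are also driven from outside, but they stay smooth in space.
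\end{remark}

We now describe the proof. On a very short time scale, the response $V=\nabla^\perp\psi$ of the fluid to a force $\phi$ solves $\Div(\rho\nabla\psi)=\mathrm{curl}\,\phi$. If heavy and light sectors alternate around the origin, then $V$ behaves like $|x|^{\gamma-1}$, with $\gamma\to0$ as $K\to\infty$. This is the classical checkerboard singularity \cite{Kel,PS}. Viscosity cuts it off at the radius $\ell$ for which $\ell^{2\alpha}$ is the duration of the force. An impulse of size $\ell^{2-2\alpha-\gamma}$ thus produces the critical velocity $\ell^{1-2\alpha}$, and such impulses are summable over a geometric sequence of radii when $\gamma<2-2\alpha$.

Across $C^{1,\mu}$ interfaces, even touching ones, $V$ would be bounded \cite{LV}, so the sectors must be created by the flow. We therefore prescribe the density at the blow-up time and the velocity at the initial time, and solve this problem by a fixed point argument. We make the heavy sectors very thin on a geometric sequence of annuli, which lets us show that every impulse strains the origin in the same direction. Backward in time, the accumulated strain flattens the sectors into tangent $C^{1,\mu}$ curves. Prescribing data at the singular time goes back to Merle \cite{Merle}, and accumulated hyperbolic strain drives, for example, the singularity in \cite{CMZ2}. Our estimates use the material derivative, as in \cite{Hoff,PZZ}, and the perturbation argument of Meyers \cite{Mey} and Gr\"oger \cite{Gro}.

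Section \ref{sec:pre} collects notation and auxiliary lemmas, and Section \ref{sec:max} contains a weighted maximal regularity estimate for rough density. The final density and the force are built in Section \ref{sec:lin}. Sections \ref{sec:apr}--\ref{sec:uni} prove Theorem \ref{main}, in the order: \textit{a priori} estimates, existence, blow-up, uniqueness. Theorem \ref{free} is proved in Section \ref{sec:free}.

\section{Preliminaries}\label{sec:pre}

We put
\[
s=2\alpha\in(1,2),\qquad\beta=s-1,\qquad b=s+\beta,\qquad\sigma=\beta/2 .
\]
For $t\in[0,1)$ and integers $j\ge0$ we write
\[
\tau=1-t,\quad \ell=\ell(t)=\tau^{1/s},\quad t_j=1-2^{-j},\quad I_j=[t_j,t_{j+1}],\quad\ell_j=\ell(t_j).
\]
The Leray projector is $\PP$, and $\QQ=\mathrm{Id}-\PP$. Further, $B_r=\{|x|<r\}$, $\delta_yh=h(\cdot+y)-h$, $[h]_\sigma$ is the H\"older seminorm, and $J_r$ is the convolution with a standard radial mollifier supported in $B_r$. A vector field is \emph{symmetric} if it commutes with the reflections in both coordinate axes.

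The parameters are chosen in the following order. Fix $\gamma\in(0,\frac13)$ with
\begin{equation}\label{gamma}
q(2\beta+\gamma)<s .
\end{equation}
Since $q\ge1$, this gives $\gamma<1-\beta$. Let $K$ be so large that
\begin{equation}\label{gamma0}
\gamma_0:=\tfrac8\pi\arctan K^{-1/2}\le\gamma/2 .
\end{equation}
Then fix $0<\theta<\min\{\beta,1-\beta,\frac16,\theta_0(K)\}$, with $\theta_0$ from Proposition \ref{maxreg}. The parameters $\nu,\eta,\lambda,n_0$ are fixed in Section \ref{sec:lin}, and the amplitude $\ep$ is chosen last. Constants in $\lesssim$ may depend on all the parameters except $\ep$. When a constant is written as $C(K)$ or $C(K,\eta)$, it depends only on $\alpha,\gamma$ and the listed parameters.

\subsection{Functional spaces and related estimates}
For $r>0$ set $\|h\|_{(r)}=\|\langle x/r\rangle^\theta h\|_{L^2}$. Then
\begin{equation}\label{wt}
\|h\|_{(r)}\le\max\{1,r'/r\}^\theta\,\|h\|_{(r')}.
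\end{equation}
The weights $\langle x/r\rangle^{2\theta}$ and $\langle x/r\rangle$ belong to the Muckenhoupt class $A_2$ uniformly in $r$. Hence Mikhlin multipliers are bounded on the corresponding $L^2$ spaces \cite{KW}. At time $t$ we use the three norms
\[
|h|_2=\ell^{-1}\|h\|_{(\ell)},\qquad|h|_\infty=\|h\|_{L^\infty},\qquad|h|_\sigma=\|h\|_{L^\infty}+\ell^\sigma[h]_\sigma .
\]
For $*\in\{2,\infty,\sigma\}$ and $k\in\RR$ we define
\[
\|h\|_{E^{\infty,*}_k}=\sup_{0\le t<1}\ell^k|h(t)|_*,\qquad
\|h\|_{E^{2,*}_k}=\sup_{j\ge0}\Big(2^j\int_{I_j}\ell^{2k}|h(t)|_*^2\,\dd t\Big)^{1/2}.
\]
These norms express that $h$ has size $\ell^{-k}$ at the length scale $\ell$. Products are estimated by H\"older's inequality, and their orders $k$ add. The velocity will be measured by
\[
\|u\|_\XX=\|u\|_{E^{\infty,\infty}_\beta}+\|\nabla u\|_{E^{\infty,2}_s}+\|\nabla u\|_{E^{2,\sigma}_s}+\|\Lambda^su\|_{E^{\infty,2}_b}+\|\partial_tu\|_{E^{2,\infty}_b}.
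\]
We often use that $\sum_{i\le j}\ell_i^{-k}\lesssim\ell_j^{-k}$ for $k>0$. The next two lemmas are stated at unit scale. They are applied on $I_j$ after rescaling $x$ by $\ell_j$.

\begin{lemma}\label{embed}
We have
\begin{gather*}
\|\nabla h\|_{(1)}\lesssim\|h\|_{(1)}+\|\Lambda^sh\|_{(1)},\qquad\|\Lambda^sh\|_{(1)}\lesssim\|\nabla h\|_{(1)}+\|\nabla^2h\|_{(1)},\\
\|h\|_{C^\sigma}\lesssim\min\{\|h\|_{L^2},\|h\|_{L^\infty}\}+\|\Lambda^sh\|_{L^2},\qquad\|\PP h\|_{L^\infty}\lesssim\|h\|_{L^2}+\|h\|_{C^\sigma}.
\end{gather*}
If $\nabla h\in L^2$ and $\Lambda^sh=\PP F$, then $\|\nabla h\|_{C^\sigma}\lesssim\|\Lambda^sh\|_{L^2}+\|F\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The first line follows from the weighted multiplier theorem. For the rest, split into low and high frequencies and use Bernstein's inequalities \cite{BCD}, with $\sigma<s-1<1$.
\end{proof}

\begin{lemma}\label{comm}
For smooth bounded $u,v$,
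\[
\|[v\cdot\nabla,\Lambda^s]u\|_{(1)}\lesssim\|\Lambda^sv\|_{(1)}\|\nabla u\|_{L^\infty}+\|\nabla v\|_{C^\sigma}\big(\|\nabla u\|_{(1)}+\|\Lambda^su\|_{(1)}\big).
\]
\end{lemma}

\begin{proof}
The integral formula for $\Lambda^s$ gives
\[
\Lambda^s(v\cdot\nabla u)-v\cdot\nabla\Lambda^su=\Lambda^sv\cdot\nabla u-c\int\frac{\delta_yv\cdot\delta_y\nabla u}{|y|^{2+s}}\,\dd y .
\]
Write $\delta_yv=y\cdot\nabla v+O(\|\nabla v\|_{C^\sigma}\min\{|y|^{1+\sigma},|y|\})$. Since $\int y_k|y|^{-2-s}\delta_yh\,\dd y=c\,\partial_k\Lambda^{s-2}h$, the linear part contributes $\nabla v$ times Riesz transforms of $\Lambda^su$.

For the remainder we use $\langle x+y\rangle\lesssim\langle x\rangle\langle y\rangle$. This gives $\|\delta_y\nabla u\|_{(1)}\lesssim|y|^\theta\|\nabla u\|_{(1)}$ for $|y|\ge1$. For $|y|\le1$, the kernel $G=c|x|^{\beta-2}$ of $\Lambda^{-\beta}$ satisfies $\|\langle x\rangle^\theta\delta_yG\|_{L^1}\lesssim|y|^\beta$, because $\theta<1-\beta$. Hence $\|\delta_y\nabla u\|_{(1)}\lesssim|y|^\beta\|\Lambda^su\|_{(1)}$. Both integrals in $y$ converge, since $\sigma>0$ and $\theta<\beta$.
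\end{proof}

\subsection{Auxiliary lemmas}
We need the following classical facts.

\begin{lemma}[\cite{GT,Mey,LN}]\label{ell}
Let $1\le\rho\le K$ and $\Div(\rho\nabla\psi)=0$ in $B_2$.
\begin{enumerate}
\item The maximum principle holds. If $\psi\ge0$, then $\sup_{B_1}\psi\le C(K)\inf_{B_1}\psi$.
\item There is $p_0=p_0(K)>2$ such that $\|\nabla\psi\|_{L^{p_0}(B_1)}\le C(K)\|\psi\|_{L^\infty(B_2)}$.
\item Suppose $\rho$ is constant between finitely many disjoint smooth curves. Then each derivative of $\psi$ is bounded by $C\|\psi\|_{L^\infty(B_2)}$ in $B_1$ off the curves. The constant depends only on $K$, the order of the derivative, the smoothness of the curves and their mutual distance.
\end{enumerate}
\end{lemma}

\section{The weighted maximal regularity estimate for the Stokes system with rough density}\label{sec:max}

\begin{proposition}\label{maxreg}
For each $K>1$ there is $\theta_0\in(0,\frac12)$ such that the following holds for $0\le\theta\le\theta_0$ and $r,T>0$. If $\rho(t,x)$ is measurable with $1\le\rho\le K$, then the system
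\[
\rho\,\partial_tz+\Lambda^sz+\nabla p=H,\qquad\Div z=0,\qquad z|_{t=0}=0
\]
has a unique solution with $\partial_tz,\Lambda^sz\in L^2(0,T;L^2)$, and
\[
\int_0^T\big(\|\partial_tz\|_{(r)}^2+\|\Lambda^sz\|_{(r)}^2+\|\nabla p\|_{(r)}^2\big)\dd t\le C(K)\int_0^T\|H\|_{(r)}^2\,\dd t,
\]
whenever the right-hand side is finite.
\end{proposition}

\begin{proof}
Let $\mathcal T=K\partial_t(K\partial_t+\Lambda^s)^{-1}\PP$. The system is equivalent to
\[
y=\mathcal T\big(H+(1-\rho/K)y\big),\qquad y=K\partial_tz .
\]
The symbol of $\mathcal T$ is $iK\omega(iK\omega+|\xi|^s)^{-1}\PP(\xi)$. It has norm at most $1$, and it satisfies the Mikhlin conditions in $\xi$ uniformly in $\omega$. By Plancherel's theorem in $t$, the operator $\mathcal T$ has norm at most $1$ for $\theta=0$, and at most some $C_0\geq1$ for $\theta=\frac12$. By interpolation with change of measure \cite{SW}, its norm is at most $C_0^{2\theta}$ in between. Choose $\theta_0$ with $C_0^{2\theta_0}(1-1/K)<1$ and solve for $y$ by a Neumann series. The bounds on $\Lambda^sz$ and $\nabla p$ then follow from the equation.
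\end{proof}

Suppose $v$ is bounded on $[0,T]\times\RR^2$. Since $s>1$, the term $\rho\,v\cdot\nabla u$ is of lower order and is absorbed on short time intervals. Hence, for $f\in L^2(0,T;L^2)$, the linear problem
\begin{equation}\label{linear}
\rho(\partial_tu+v\cdot\nabla u)+\Lambda^su+\nabla\pi=f,\qquad\Div u=0,\qquad u|_{t=0}=0
\end{equation}
also has a unique solution with $\partial_tu,\Lambda^su\in L^2(0,T;L^2)$. Its norm is bounded in terms of $K$, $T$, $\|v\|_{L^\infty}$ and $f$.

\begin{lemma}\label{static}
Let $1\le\rho_*(x)\le K$, and let $e$ be a divergence-free solution of $\rho_*\partial_te+\Lambda^se+\nabla p=F$ on $[t_1,1)$, with the regularity above. Then for $j\ge2$,
\[
2^{j/2}\|\Lambda^se\|_{L^2(I_j;L^2)}\lesssim\|e(t_1)\|_{L^2}+\sum_{1\le i\le j}2^{i/2}\|F\|_{L^2(I_i;L^2)}.
\]
\end{lemma}

\begin{proof}
The contribution of $F1_{t>t_{j-1}}$ is bounded by Proposition \ref{maxreg}. Let $A$ be the nonnegative self-adjoint operator associated with the form $\|\cdot\|^2_{\dot H^\alpha}$ on the divergence-free fields in $L^2(\rho_*\dd x)$. Then $\Lambda^se=\PP(\rho_*Ae)$ and $\|Ae^{-tA}\|\le1/t$. For $t\in I_j$ and $t'\in I_i$ with $i\le j-2$ we have $t-t'\ge2^{-i-2}$, and also $t-t_1\ge\frac14$. Duhamel's formula bounds the remaining contributions.
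\end{proof}

\section{The final density and the linear flow}\label{sec:lin}

\subsection{The final density and its inviscid response}
Let $R_0=e^5$ and $0<\eta<\frac1{10}$. Let $\lambda>0$ be so small that $R_1:=\eta/(R_0\lambda)>100R_0$. Choose a smooth function $h:(0,\infty)\to[\eta,\frac\pi8]$ with $h(\lambda r)=h(r)$ and
\[
h=\eta\ \text{ on }[\eta,1],\qquad h=\tfrac\pi8\ \text{ on }[R_0,R_1],\qquad|rh'|\le\tfrac1{10},\qquad|(r\partial_r)^kh|\le C_k,
\]
where the $C_k$ are absolute constants.

Let $D_2^*\subset D_1^*\subset B_2\cap\{x_2>0\}$ be Jordan domains, symmetric in the $x_2$-axis. We require that, away from the origin, their boundaries are smooth and meet neither each other nor the $x_1$-axis. In $B_1$ they are given in polar coordinates by
\[
D_1^*=\{\tfrac\pi4-h(r)<\vartheta<\tfrac{3\pi}4+h(r)\},\qquad D_2^*=\{\tfrac\pi4+h(r)<\vartheta<\tfrac{3\pi}4-h(r)\}.
\]
Let $\Omega_*$ be the union of $D_1^*\setminus\overline{D_2^*}$ and its mirror image in the $x_1$-axis, and put
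\[
\rho_*=K1_{\Omega_*}+1_{\Omega_*^c},\qquad\Gamma=\partial\Omega_*,\qquad\Gamma_d=\{x:\operatorname{dist}(x,\Gamma)\le d\}.
\]
In $B_1$ the set $\Omega_*$ consists of four sectors of half-angle $h(r)$ around the diagonals. For all $d,R>0$,
\begin{equation}\label{strip}
|\Gamma_d\cap B_R|\le C\,d\,R,
\end{equation}
and the constant is absolute when $R\le\frac12$.

Take $\phi=(-\chi_1(x_1)\chi_2(x_2),0)$ with nonzero $\chi_1,\chi_2\in C_c^\infty(\RR)$. Here $\chi_1$ is odd, supported in $\{3<|x_1|<4\}$ and nonnegative for $x_1>0$, while $\chi_2$ is even and nonincreasing for $x_2>0$. Let $V\in L^2$ be the solution of
\[
\rho_*V+\nabla\Pi=\phi,\qquad\Div V=0 .
\]
Then $V=(-\partial_2\psi,\partial_1\psi)$, where $\psi$ is odd in both variables and $\Div(\rho_*\nabla\psi)=\chi_1\chi_2'$. The right-hand side is nonpositive in the first quadrant, so $\psi>0$ there. Set
\[
m(r)=\max_{|x|\le r}|\psi|,\qquad r_n=\lambda^n,\qquad A_n=m(r_n),
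\]
and rescale by
\[
\psi^n(y)=\frac{\psi(r_ny)}{A_n},\qquad(V^n,\phi^n)(y)=\frac{r_n}{A_n}(V,\phi)(r_ny),\qquad\rho^n(y)=\rho_*(r_ny).
\]
Finally let $\kappa=\min\{\frac13,\frac12-\frac1{p_0}\}$.

\begin{lemma}\label{inviscid}
Given $K$ and $\eta$, if $\lambda$ is small enough and then $n_0$ is large enough, the following hold for $n\ge n_0$.
\begin{enumerate}
\item $\psi^n(e^{i\vartheta})\ge c(K)\sin2\vartheta$ for $0\le\vartheta\le\frac\pi2$, and $A_n\gtrsim r_n^\gamma$.
\item $\|V^n\|_{L^{p_0}(B_{2R_0})}\le C(K)$, and $|V^n|+|\phi^n|\le C(K)|y|^{-2/3}$ for $|y|\ge2R_0$.
\item $|\nabla^kV^n|+|\nabla^k\phi^n|\lesssim|y|^{\gamma-1-k}$ for $k\le2$, $|y|\ge1$ and $r_ny\notin\Gamma$.
\item $\|\delta_yV^n\|_{L^2}\le C(K)(|y|^\kappa+|y|^{1/3})$ for all $y\in\RR^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $B_1$ the function $\psi$ is harmonic within an angle $\frac\pi8$ of the axes, and it vanishes on them. We apply the boundary Harnack inequality for harmonic functions there, and Lemma \ref{ell}(1) in the rest of the quadrant. This gives, for $r\le\frac14$ and $0\le\vartheta\le\frac\pi2$,
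\begin{equation}\label{harnack}
\psi(re^{i\vartheta})\ge c(K)\,m(2r)\sin2\vartheta,\qquad\text{hence}\qquad m(2r)\le C(K)\,m(r).
\end{equation}

Define $\Theta=\sin\gamma_0\vartheta$ on $[0,\frac\pi8]$ and $\Theta=\tan(\frac{\gamma_0\pi}8)\cos\gamma_0(\vartheta-\frac\pi4)$ on $[\frac\pi8,\frac\pi4]$, and extend it evenly about $\frac\pi4$. By \eqref{gamma0}, $K\tan^2(\frac{\gamma_0\pi}8)=1$. Hence $r^{\pm\gamma_0}\Theta$ solve $\Div(\rho_*\nabla\,\cdot\,)=0$ in the first quadrant wherever $h=\frac\pi8$. Suppose $h=\frac\pi8$ on $[r',r'']$, with $r''\le\frac14$. By \eqref{harnack} and the maximum principle,
\[
\psi\ge c(K)\,m(r'')\,(r'/r'')^{\gamma_0}\big((r/r')^{\gamma_0}-(r/r')^{-\gamma_0}\big)\Theta\qquad\text{for }r'\le r\le r''.
\]
Taking $r=2r'$ and using the doubling in \eqref{harnack}, we get $m(r'')\le C(K)(r''/r')^{\gamma_0}m(r')$. If $r''<2r'$, this follows from doubling alone. Therefore
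\begin{equation}\label{grow1}
m(Rr_n)\le C(K)R^{\gamma/2}A_n\qquad\text{for }1\le R\le R_1 .
\end{equation}
Since $R_1\lambda=\eta/R_0$, further doubling gives $A_{n-1}\le C(K,\eta)\lambda^{-\gamma/2}A_n\le\lambda^{-\gamma}A_n$ for $n\geq2$ and small $\lambda$. By iteration,
\begin{equation}\label{grow2}
m(Rr_n)\le C(K,\eta)R^\gamma A_n\qquad\text{for }1\le R\le\tfrac1{4r_n}.
\end{equation}
This proves (1). The first bound in (2) follows from Lemma \ref{ell}(2).

By Lemma \ref{ell}(3), $|\nabla^kV(x)|\le C\,m(2|x|)|x|^{-1-k}$ for $|x|\le\frac18$ and $x\notin\Gamma$. Here $C=C(K,\eta)$ in general, and $C=C(K)$ if $h=\frac\pi8$ on $[|x|/2,2|x|]$. For $|x|\ge\frac18$ and $x\notin\Gamma$ we have $|\nabla^kV|+|\nabla^k\phi|\lesssim|x|^{-2-k}$, because $V\in L^2$ is harmonic near infinity. Together with \eqref{grow2} and (1), this gives (3).

For the second bound in (2) there are three regions. If $2R_0\le|y|\le R_1/2$, we use \eqref{grow1}. If $R_1/2\le|y|\le\frac1{8r_n}$, the bound is $C(K,\eta)|y|^{\gamma-1}$, which is at most $|y|^{-2/3}$ for small $\lambda$. If $|y|\ge\frac1{8r_n}$, the bound is
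\begin{equation}\label{far}
|V^n|+|\phi^n|\lesssim r_n^{1/3-\gamma}|y|^{-2/3},
\end{equation}
and the prefactor tends to $0$ as $n\to\infty$.

For (4), note that $\PP(\rho^n(\cdot+y)\delta_yV^n)=\PP(\delta_y\phi^n-V^n\delta_y\rho^n)$. Testing with $\delta_yV^n$,
\[
\|\delta_yV^n\|_{L^2}\le\|\delta_y\phi^n\|_{L^2}+K\|V^n\|_{L^2(r_n^{-1}\Gamma_{r_n|y|})}.
\]
The first term is $\lesssim A_n^{-1}|r_ny|^{1/3}$, hence at most $|y|^{1/3}$ for large $n$. In the second term we use (2) and \eqref{strip}. The part in $B_{2R_0}$ is at most $C(K)|y|^\kappa$ by H\"older's inequality. The rest is at most $C(K)|y|^{1/3}$, by summing over dyadic annuli. In the region where the constant in \eqref{strip} is not absolute, it is absorbed by the prefactor in \eqref{far}.
\end{proof}

\subsection{The viscous response}
For $\nu\in(0,1)$ put $\tau_n=\nu r_n^s$, and let $U_n\in H^s$ be the solution of
\begin{equation}\label{resolvent}
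\rho_*U_n+\tau_n\Lambda^sU_n+\nabla P_n=\phi,\qquad\Div U_n=0 .
\end{equation}
It is symmetric, and $\|U_n\|_{L^2}\le\|\phi\|_{L^2}$. Let $U^n(y)=r_nA_n^{-1}U_n(r_ny)$. The next result says that every $U_n$ strains the origin in the same direction.

\begin{proposition}\label{strain}
One can choose $\nu$, then $\eta$, then $\lambda$ and $n_0$, so that for all $n\ge n_0$,
\[
\|\nabla U^n\|_{C^\sigma}\lesssim1,\qquad\partial_2U^n_2(0)\ge c(K)>0 .
\]
\end{proposition}

\begin{proof}
The field $U^n$ minimizes $\int\rho^n|U-V^n|^2+\nu\|U\|_{\dot H^\alpha}^2$ among divergence-free fields $U$. We compare it with $J_dV^n$, where $d=\nu^{1/s}$. By Lemma \ref{inviscid}(4) and the finite-difference formula for the $\dot H^\alpha$-norm,
\[
\|J_dV^n-V^n\|_{L^2}\le C(K)d^\kappa,\qquad\|J_dV^n\|_{\dot H^\alpha}\le C(K)d^{\kappa-\alpha}.
\]
Hence
\begin{equation}\label{cea}
\|U^n-V^n\|_{L^2}+\nu^{1/2}\|U^n\|_{\dot H^\alpha}\le C(K)\nu^{\kappa/s}.
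\end{equation}
Moreover $\nu\Lambda^sU^n=\PP(\phi^n-\rho^nU^n)=\PP(\rho^n(V^n-U^n))$. So $U^n$ is bounded in $\dot H^\alpha\cap\dot H^s\subset L^\infty$. With Lemma \ref{embed} we obtain
\begin{equation}\label{Ubound}
\|U^n\|_{L^\infty}+\|\nabla U^n\|_{C^\sigma}\le C(K,\nu).
\end{equation}

Put $G=\phi^n-(\rho^n-1)U^n$ and $G^0=\phi^n-(\rho^n-1)V^n$. Then $U^n=(1+\nu\Lambda^s)^{-1}\PP G$ and $V^n=\PP G^0$. Thus $\partial_2U_2^n(0)=\int k_\nu\cdot G\,\dd y$ for a kernel $k_\nu$. Let $k_0$ be the corresponding kernel for $\nu=0$. The symbol estimates give, for $y\ne0$,
\[
|k_\nu(y)|\le C\nu^{-1}|y|^{s-3},\qquad|k_0(y)|\le C|y|^{-3},\qquad|k_\nu(y)-k_0(y)|\le C\nu|y|^{-3-s}.
\]
In $B_1$ we have $\phi^n=0$, and the set $\{\rho^n\ne1\}\cap B_1$ has measure at most $C\eta$. So \eqref{Ubound} shows that $B_1$ contributes at most $C(K,\nu)\eta^{\beta/2}$ to the integral. By \eqref{cea} and Lemma \ref{inviscid}(2),
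\[
\int_{|y|>1}k_\nu\cdot G\,\dd y=\partial_2W_2(0)+O\big(C(K)\nu^{\kappa/s}\big),\qquad W:=\PP(1_{|y|>1}G^0).
\]
By Lemma \ref{inviscid}(2) again, $\|W-V^n\|_{L^2}\le\|G^0\|_{L^2(B_1)}\le C(K)\eta^\kappa$.

The field $W$ is symmetric, and it is both divergence-free and curl-free in $B_1$. Expanding its stream function in harmonic polynomials, we find
\[
\frac\pi2\,\partial_2W_2(0)=\int_{B_1}W\cdot(-y_1,y_2)\,\dd y .
\]
On the other hand, by Green's formula and Lemma \ref{inviscid}(1),
\[
\int_{B_1}V^n\cdot(-y_1,y_2)\,\dd y=\int_0^{2\pi}\psi^n(e^{i\vartheta})\sin2\vartheta\,\dd\vartheta\ge c(K).
\]
Altogether,
\[
\partial_2U_2^n(0)\ge c(K)-C(K)\nu^{\kappa/s}-C(K,\nu)(\eta^\kappa+\eta^{\beta/2}).
\]
We choose $\nu$ small, then $\eta$ small, and then $\lambda,n_0$ as in Lemma \ref{inviscid}.
\end{proof}

\subsection{The force and the approximate acceleration}
From now on these parameters are fixed, and all sums run over $n\ge n_0$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,1]$. Define
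\[
g_n(t)=\ep\,\frac{r_n^{2-s}}{A_n\tau_n}\,e^{-\tau/\tau_n},\qquad g=\chi\sum_ng_n,\qquad f=g\phi .
\]
Since $\tau/\tau_n=\nu^{-1}(\ell/r_n)^s$, for $0\le k'<k$ and $M\ge0$ we have
\begin{equation}\label{sum}
\sum_nr_n^{-k}(1+r_n/\ell)^{k'}(1+\ell/r_n)^Me^{-\tau/\tau_n}\lesssim\ell^{-k}.
\end{equation}
As $A_n\gtrsim r_n^\gamma$, it follows that $g\in C^\infty([0,1))$ and
\begin{equation}\label{gbound}
0\le g\lesssim\ep\,\tau^{-(2\beta+\gamma)/s},\qquad\text{so that}\qquad\|g\|_{L^q(0,1)}\lesssim\ep\quad\text{by \eqref{gamma}}.
\end{equation}

By \eqref{resolvent}, the field
\[
\bar u=\sum_n\tau_ng_nU_n=\ep\sum_nr_n^{-\beta}e^{-\tau/\tau_n}U^n(x/r_n)
\]
solves $\rho_*\partial_t\bar u+\Lambda^s\bar u+\nabla\bar\pi=f$ for $t\ge t_1$. Proposition \ref{strain} and \eqref{sum} give
\begin{equation}\label{ubar}
\|\bar u(t_1)\|_{L^2}+\|\nabla\bar u\|_{E^{\infty,\sigma}_s}\lesssim\ep,\qquad\partial_2\bar u_2(t,0)\gtrsim\ep/\tau\quad\text{for }\tau\le\tau_{n_0}.
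\end{equation}
For the lower bound, all the terms are positive, and we keep the one with $\lambda^s\tau_n<\tau\le\tau_n$.

The force is too large in $L^2$ to be treated as a source term at the scale $\ell$. We therefore subtract a smooth approximation of the acceleration. Set
\[
V_n=J_{r_n}V,\qquad\nabla\Pi_n=J_{r_n}\nabla\Pi,\qquad a=\chi\sum_ng_nV_n,\qquad\nabla P=\chi\sum_ng_n\nabla\Pi_n .
\]

\begin{lemma}\label{residual}
We have
\begin{equation}\label{abound}
|a(t,x)|\lesssim\ep\,\ell^{-b}\langle x/\ell\rangle^{\gamma-1},\qquad\|\nabla a\|_{E^{\infty,2}_{b+1}}+\|\Lambda^sa\|_{E^{\infty,2}_{b+s}}\lesssim\ep .
\end{equation}
Let $D_t=\partial_t+v\cdot\nabla$ with $\|v\|_{E^{\infty,\infty}_\beta}\le1$. Suppose that $1\le\rho\le K$, $D_t\rho=0$, and $\rho(t)=\rho_*$ outside $\Gamma_{\ell(t)}$. Then $R:=f-\rho a-\nabla P$ satisfies
\[
\|R\|_{E^{\infty,2}_b}+\|R\|_{E^{\infty,\infty}_b}+\|D_tR\|_{E^{\infty,2}_{b+s}}\lesssim\ep .
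\]
\end{lemma}

\begin{proof}
Put $y=x/r_n$ and $\Xi_d=\langle y\rangle^{\gamma-1}\big(\langle y\rangle^{-1}+1_{\Gamma_d}(x)\big)$. By Lemma \ref{inviscid}(2),(3) and $\nabla\Pi=\phi-\rho_*V$, we have for $k=1,2$
\[
|V_n|+|J_{r_n}(\rho_*V)|\lesssim\frac{A_n}{r_n}\langle y\rangle^{\gamma-1},\qquad
r_n^k\big(|\nabla^kV_n|+|\nabla^{k+1}\Pi_n|+|\nabla^k\phi|\big)\lesssim\frac{A_n}{r_n}\,\Xi_{r_n}.
\]
We have $R=\chi\sum g_nR_n$, where
\[
R_n=\phi-\rho V_n-\nabla\Pi_n=(\phi-J_{r_n}\phi)+\big(J_{r_n}(\rho_*V)-\rho J_{r_n}V\big).
\]
The last bracket vanishes outside $\Gamma_{r_n+\ell}$. Hence $|R_n|\lesssim A_nr_n^{-1}\Xi_{r_n+\ell}$. Since $D_t\rho=0$,
\[
D_tR=\sum_n(\chi g_n)'R_n+\chi\sum_ng_n\big(v\cdot\nabla\phi-\rho\,v\cdot\nabla V_n-v\cdot\nabla\nabla\Pi_n\big),\qquad|(\chi g_n)'|\lesssim g_n/\tau_n .
\]
Because $\gamma+\theta<\frac12$, \eqref{strip} and \eqref{wt} give
\[
\|\Xi_d\|_{(\ell)}\lesssim r_n(1+d/r_n)^{1/2}(1+r_n/\ell)^\theta .
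\]
Also $\langle y\rangle^{\gamma-1}\le(1+r_n/\ell)^{1-\gamma}\langle x/\ell\rangle^{\gamma-1}$ and $g_nA_n/r_n=\ep\nu^{-1}r_n^{-b}e^{-\tau/\tau_n}$. All the claims now follow from \eqref{sum}, since $b-1=2\beta>\theta$ and $b>1-\gamma$. For $\Lambda^sV_n$ we use Lemma \ref{embed} at the scale $r_n$.
\end{proof}

\section{A priori estimates}\label{sec:apr}

For $\delta_1>0$, let $\mathcal K_{\delta_1}$ be the set of continuous, symmetric, divergence-free fields $v$ on $[0,1)\times\RR^2$ which vanish for $t\le\frac14$ and satisfy $\|v\|_\XX\le\delta_1$. Let $X_{t,t'}$ be the flow of $v\in\mathcal K_{\delta_1}$ from time $t$ to time $t'$. For $t\le t'<1$,
\begin{equation}\label{displ}
|X_{t,t'}(x)-x|\le\int_t^1\|v\|_{L^\infty}\,\dd t''\le2\delta_1\ell(t).
\end{equation}
Hence $X_{t,t'}$ converges uniformly, as $t'\to1$, to a continuous measure-preserving map $X_{t,1}$. We define
\[
\rho[v](t)=\rho_*\circ X_{t,1}.
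\]
This density is transported by $v$, and it equals $\rho_*$ outside $\Gamma_{2\delta_1\ell(t)}$.

\begin{proposition}\label{apriori}
There are $\delta_0,C_*>0$, independent of $\ep$, such that the following holds. If $\delta_1\le\delta_0$ and $v\in\mathcal K_{\delta_1}$, then the solution $u$ of \eqref{linear} with $\rho=\rho[v]$ satisfies
\[
\|u\|_\XX+\|\partial_tu-a\|_{E^{\infty,2}_b}\le C_*\ep .
\]
\end{proposition}

\begin{proof}
\textit{Step 1: reduction to smooth coefficients.}
It suffices to bound the norms restricted to $[0,T]$, uniformly in $T=t_J$. We mollify $v$ in $(t,x)$, and replace $\rho$ by the density which is transported by the mollified field and equals a mollification of $\rho[v](T)$ at time $T$. For fine mollifications the new field has norm $\lesssim\delta_1$, and the hypotheses of Lemma \ref{residual} hold on $[0,T]$ if $\delta_0$ is small. The corresponding solutions of \eqref{linear} lie in $C^\infty([0,T];H^\infty)$. They converge weakly to $u$, by the bound and the uniqueness stated after \eqref{linear}. So we may assume that everything is smooth.

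We may also assume that the weighted norms below are finite. Indeed, all the estimates hold uniformly for the truncated weights $\min\{\langle x/r\rangle,M\}^\theta$, and we let $M\to\infty$ at the end.

\textit{Step 2: the equation for the acceleration.}
Write $\dot u=D_tu$ and $\dot v=D_tv$. Decompose
\[
\dot u=a+z+Z,\qquad z=\PP\dot u-a,\qquad Z=\QQ(v\cdot\nabla u).
\]
Then $\Div z=0$, and $z=0$ for $t\le\frac14$. With $p=\pi-P$, equation \eqref{linear} reads
\begin{equation}\label{stokes}
\Lambda^su+\nabla p=R-\rho z-\rho Z .
\end{equation}
We apply $D_t$, and include the gradient $\Lambda^sZ$ in the pressure. This gives
\begin{equation}\label{zeq}
\rho\,\partial_tz+\Lambda^sz+\nabla\tilde p=H,
\end{equation}
where
\[
H=D_tR-\Lambda^sa-\rho\,v\cdot\nabla z-\rho D_tZ-[v\cdot\nabla,\Lambda^s]u+(\nabla v)^T\nabla p .
\]

We next compute $D_tZ$. Since $Z$ is a gradient, $\PP D_tZ=-\PP((\nabla v)^TZ)$. Since $\Div Z=\tr(\nabla v\nabla u)$,
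\[
\Div D_tZ=\Div(\dot v\cdot\nabla u+\dot u\cdot\nabla v+Z\cdot\nabla v)-2\tr\big((\nabla v)^2\nabla u\big).
\]
The last term vanishes, because in two dimensions $(\nabla v)^2$ is a multiple of the identity and $\tr\nabla u=0$. Thus
\begin{equation}\label{DZ}
D_tZ=\QQ(\dot v\cdot\nabla u+\dot u\cdot\nabla v+Z\cdot\nabla v)-\PP\big((\nabla v)^TZ\big).
\end{equation}

\textit{Step 3: estimates for $z$.}
Let
\[
N=\|u\|_\XX+\|z\|_{E^{\infty,2}_b}+\|z\|_{E^{2,\infty}_b}+\|\nabla z\|_{E^{2,2}_{b+1}},\qquad N'=\ep+\delta_1N .
\]
By Lemma \ref{embed}, $\|v\|_{E^{\infty,\sigma}_\beta}\lesssim\delta_1$. So $v\cdot\nabla u$ has norm $\lesssim\delta_1N$ in $E^{\infty,2}_b\cap E^{2,\sigma}_b$, and therefore
\begin{equation}\label{Zb}
\|Z\|_{E^{\infty,2}_b\cap E^{2,\infty}_b}+\|\PP(v\cdot\nabla u)\|_{E^{\infty,2}_b\cap E^{2,\infty}_b}\lesssim\delta_1N .
\end{equation}
We also have $\|\dot v\|_{E^{2,\infty}_b}\lesssim\delta_1$ and $\|\dot u\|_{E^{2,\infty}_b}\lesssim N$. By \eqref{stokes}, $\|\nabla p\|_{E^{\infty,2}_b}\lesssim\ep+N$.

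The first two terms of $H$ are bounded by Lemma \ref{residual}. The third is a product in $E^{\infty,\infty}_\beta\cdot E^{2,2}_{b+1}$. By \eqref{DZ} and Lemma \ref{comm}, the others are bounded by products of a factor in $E^{\infty,2}$ and a factor in $E^{2,\sigma}$ or $E^{2,\infty}$. In each of these products the orders are $b$ and $s$, and one factor involves $v$. Hence
\[
\|H\|_{E^{2,2}_{b+s}}\lesssim N'.
\]

We apply Proposition \ref{maxreg} to \eqref{zeq} on $(0,t_{j+1})$, with $r=\ell_j$. Since $s+2-2(b+s)=4-5s<-2\theta$, \eqref{wt} gives
\[
\int_0^{t_{j+1}}\|H\|_{(\ell_j)}^2\,\dd t\lesssim N'^2\sum_{i\le j}(\ell_i/\ell_j)^{2\theta}\ell_i^{4-5s}\lesssim N'^2\ell_j^{4-5s}.
\]
So $\partial_tz$ and $\Lambda^sz$ have norm $\lesssim N'$ in $E^{2,2}_{b+s}$. Integrating in time, we get for $t\in I_j$
\[
\|z(t)\|_{(\ell_j)}\lesssim N'\sum_{i\le j}(\ell_i/\ell_j)^\theta\ell_i^{-2\beta}\lesssim N'\ell_j^{1-b}.
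\]
With Lemma \ref{embed}, all three norms of $z$ in $N$ are $\lesssim N'$.

\textit{Step 4: estimates for $u$.}
The right-hand side of \eqref{stokes} now has norm $\lesssim N'$ in $E^{\infty,2}_b\cap E^{2,\infty}_b$. Applying $\PP$ and Lemma \ref{embed},
\[
\|\Lambda^su\|_{E^{\infty,2}_b}+\|\nabla u\|_{E^{2,\sigma}_s}\lesssim N'.
\]
Next, $\partial_tu-a=z-\PP(v\cdot\nabla u)$ has norm $\lesssim N'$ in $E^{\infty,2}_b\cap E^{2,\infty}_b$ by \eqref{Zb}. With \eqref{abound} this gives $\|\partial_tu\|_{E^{2,\infty}_b}\lesssim N'$. For $t\in I_j$ it follows that $\|u(t)\|_{L^\infty}\lesssim N'\sum_{i\le j}\ell_i^{-\beta}\lesssim N'\ell_j^{-\beta}$.

It remains to bound $\nabla u$ in $E^{\infty,2}_s$. For $t\in I_i$ let $e=u(t)-u(t_i)-\int_{t_i}^ta$. The preceding bounds and \eqref{abound} give
\[
\|e\|_{(\ell_i)}\lesssim N'\ell_i^{1-\beta},\qquad\|\Lambda^se\|_{(\ell_i)}\lesssim N'\ell_i^{1-b}.
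\]
By Lemma \ref{embed} and \eqref{abound}, $\|\nabla u(t)-\nabla u(t_i)\|_{(\ell_i)}\lesssim N'\ell_i^{-\beta}$. We sum over $i$, using \eqref{wt} and $\theta<\beta$, and obtain $\|\nabla u\|_{E^{\infty,2}_s}\lesssim N'$.

We have shown that $N\lesssim\ep+\delta_1N$. The proposition follows for small $\delta_0$.
\end{proof}

\section{Proof of Theorem \ref{main}: the existence part}\label{sec:exi}

Let $\ep$ be so small that $\delta_1:=C_*\ep\le\delta_0$. The set $\mathcal K_{\delta_1}$ is convex. It is compact for locally uniform convergence on $[0,1)\times\RR^2$, by the Arzel\`a-Ascoli theorem and the lower semicontinuity of the norms. Let $\mathcal S(v)$ be the solution of \eqref{linear} with $\rho=\rho[v]$. By uniqueness it is symmetric and vanishes for $t\le\frac14$. By Proposition \ref{apriori}, $\mathcal S$ maps $\mathcal K_{\delta_1}$ into itself.

To see that $\mathcal S$ is continuous, let $v_k\to v$ in $\mathcal K_{\delta_1}$. The flows up to any time $t'<1$ converge locally uniformly, by Gronwall's inequality. By \eqref{displ}, so do the maps $X_{t,1}$. Since $\Gamma$ is a null set and $X_{t,1}$ preserves measure, $\rho[v_k]\to\rho[v]$ almost everywhere. On each $[0,T]$, the functions $\partial_t\mathcal S(v_k)$ and $\Lambda^s\mathcal S(v_k)$ are bounded in $L^2(0,T;L^2)$. Hence every limit point of $\mathcal S(v_k)$ solves \eqref{linear} with coefficients $\rho[v]$ and $v$, and it must be $\mathcal S(v)$.

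The Schauder-Tychonoff theorem gives a fixed point $u=\mathcal S(u)$. With $\rho=\rho[u]$ we obtain a strong solution of \eqref{INS} on $[0,1)$, with $u_0=0$, such that
\begin{equation}\label{final}
\|u\|_\XX+\|\partial_tu-a\|_{E^{\infty,2}_b}\lesssim\ep,\qquad\rho(t)=\rho_*\ \text{ outside }\Gamma_{C\ep\ell(t)}.
\end{equation}
The energy identity and \eqref{gbound} yield
\begin{equation}\label{energy}
\|u\|_{L^\infty(0,1;L^2)}+\|u\|_{L^2(0,1;\dot H^\alpha)}\lesssim\|f\|_{L^1(0,1;L^2)}\lesssim\ep .
\end{equation}
For small $\ep$ this proves $\|g\|_{L^q}\le\delta$, assertion (1), and the upper bound in \eqref{rate}. We show in Subsection \ref{sub:patch} that $\rho(0)$ has the stated form.

\section{Proof of Theorem \ref{main}: the blow-up part}\label{sec:blow}

\subsection{The strain at the origin}
By symmetry,
\[
u(t,0)=0,\qquad\nabla u(t,0)=\operatorname{diag}(-S(t),S(t)).
\]

\begin{proposition}\label{lower}
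There are $c_1>0$ and $j_0$ such that, for all small $\ep$ and $j\ge j_0$,
\[
\int_{I_j}S\,\dd t\ge c_1\ep,\qquad\sup_{I_j\times B_{\ell_j}}|u|\gtrsim\ep\,\ell_j^{-\beta}.
\]
\end{proposition}

\begin{proof}
For $t\ge t_1$, the difference $e=u-\bar u$ solves
\[
\rho_*\partial_te+\Lambda^se+\nabla p=F:=(\rho_*-\rho)\partial_tu-\rho\,u\cdot\nabla u .
\]
We estimate $F$ on $I_i$ in variables where $\ell_i=1$, and write $\partial_tu=a+\zeta$. By \eqref{final}, $\rho-\rho_*$ is supported in a strip of width $C\ep$ around the rescaled $\Gamma$. On this strip $a$ has $L^2$-norm $\lesssim\ep^{3/2}$, by \eqref{abound}, \eqref{strip} and $\gamma<\frac12$. For $\zeta$ we split the strip at $|x|=\ep^{-1/2}$, and bound its $L^2$-norm there by
\[
C\ep^{1/4}\|\zeta\|_{L^\infty}+\ep^{\theta/2}\|\zeta\|_{(1)}.
\]
Also $\|u\cdot\nabla u\|_{L^2}\lesssim\ep^2$. In the original variables we get
\[
2^{i/2}\|F\|_{L^2(I_i;L^2)}\lesssim\ep^{1+\theta/2}\ell_i^{-2\beta}.
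\]
By \eqref{ubar} and \eqref{energy}, $\|e(t_1)\|_{L^2}\lesssim\ep$. Lemma \ref{static} now gives
\[
2^{j/2}\|\Lambda^se\|_{L^2(I_j;L^2)}\lesssim\ep\,(\ep^{\theta/2}+\ell_j^{2\beta})\,\ell_j^{1-b}.
\]

We have $\|\nabla e\|_{E^{2,\sigma}_s}\lesssim\ep$, and
\[
\|\nabla e\|_{L^\infty}\lesssim\|\Lambda^se\|_{L^2}^{\mu_1}[\nabla e]_\sigma^{1-\mu_1},\qquad\mu_1=\frac\sigma{2-s+\sigma}.
\]
Hence $\int_{I_j}\|\nabla e\|_{L^\infty}\dd t\lesssim\ep(\ep^{\theta/2}+\ell_j^{2\beta})^{\mu_1}$. Together with the lower bound in \eqref{ubar}, this proves the first claim.

For the second, Taylor's formula gives, for $0<d\le1$,
\[
|S|\le(d\ell_j)^{-1}\|u\|_{L^\infty(B_{\ell_j})}+(d\ell_j)^\sigma[\nabla u]_\sigma .
\]
The last term has integral $\lesssim d^\sigma\ep$ over $I_j$. We integrate over $I_j$ and take $d$ small, independently of $j$ and $\ep$.
\end{proof}

Since $\ell^{-\beta}=\tau^{\frac1{2\alpha}-1}$, assertion (2) follows. Moreover $\int_{I_j}|S|\,\dd t\lesssim\ep$ for all $j$. So there is $c_2>0$ such that
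\begin{equation}\label{cumul}
\int_t^{t'}S\,\dd t''\ge c_2\ep\log\frac{\ell(t)}{\ell(t')}-C\ep\qquad\text{for }0\le t\le t'<1 .
\end{equation}

\subsection{Regularity of the initial patch}\label{sub:patch}

\textit{Step 1: the flow away from the origin.}
Let $O_r=\{|x|\ge r\}$, $\theta_1=\theta\sigma/4$ and $\sigma_1=\theta_1/2$. On discs of radius $\ell_j$ we interpolate between the $E^{\infty,2}_s$ and $E^{2,\sigma}_s$ bounds for $\nabla u$, using $\|h\|_{C^{\sigma/2}(B_1)}\lesssim\|h\|_{L^2(B_1)}^{\sigma/4}\|h\|_{C^\sigma(B_1)}^{1-\sigma/4}$. The weight gives
\[
\int_{I_j}\Big(\|\nabla u\|_{L^\infty(O_r)}+\ell_j^{\sigma_1}[\nabla u]_{\sigma_1;O_r}\Big)\dd t\lesssim\ep\min\{1,\ell_j/r\}^{\theta_1}.
\]
For $0<r\le1$ put $t(r)=1-r^s$, so that $\ell(t(r))=r$. Summing over $j$,
\begin{equation}\label{late}
\int_{t(r)}^1\Big(\|\nabla u\|_{L^\infty(O_{r/4})}+r^{\sigma_1}[\nabla u]_{\sigma_1;O_{r/4}}\Big)\dd t\lesssim\ep .
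\end{equation}

By \eqref{displ}, a trajectory ending in $O_r$ at time $1$ stays in $O_{r/2}$ on $[t(r),1]$. So by \eqref{late} there is a unique trajectory $Y_t(x)$ with $Y_1(x)=x$ for each $x\ne0$, and it is $C^1$ in $x$. We put $Y_t(0)=0$. Before time $t(r)$ we use Gronwall's inequality with $u(t,0)=0$ and $\int_{I_j}\|\nabla u\|_{L^\infty}\dd t\lesssim\ep$. For small $\ep$ we obtain
\begin{gather}
|Y_t(x)|\lesssim r\,(\ell(t)/r)^{1/2}\qquad\text{for }|x|=r\le1,\ t\le t(r),\label{Y1}\\
\|\nabla Y_0\|_{L^\infty(O_r)}+\|(\nabla Y_0)^{-1}\|_{L^\infty(O_r)}\lesssim r^{-1/2},\qquad[\nabla Y_0]_{\sigma_1;O_r}\lesssim r^{-1}.\label{Y2}
\end{gather}
Likewise, for fixed $t$ and $x\ne0$ we have $|X_{t,t'}(x)|\ge c(t,x)\ell(t')^{1/2}$. By \eqref{displ} this implies $X_{t,1}(x)\ne0$.

Thus $Y_t$ is a homeomorphism of the plane, inverse to $X_{t,1}$, and it preserves each quadrant. Put $D_i=Y_0(D_i^*)$. Then $\rho(0)$ has the form stated in Theorem \ref{main}. The curves $\partial D_i$ are $C^{1,\sigma_1}$ away from the origin, and it remains to examine them there.

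\textit{Step 2: flattening of the tangent.}
Near the origin, the part of $\partial D_i^*$ in the first quadrant is
\[
x(r)=re^{i(\frac\pi4\pm h(r))}.
\]
The argument of $x'(r)$ lies in $[\frac\pi8-\frac1{10},\frac{3\pi}8+\frac1{10}]$, so its slope is at most $4$. Fix $r\le\frac12$ and let $\xi(t)=\nabla Y_t(x(r))\,x'(r)$. Then $\xi'=\nabla u(t,Y_t)\xi$. By \eqref{late}, $\xi(t(r))=x'(r)+O(\ep)$. So at time $t(r)$ we have $\xi_1>0$, and the slope $\varkappa=\xi_2/\xi_1$ satisfies $|\varkappa|\le5$.

For $t\le t(r)$ write $\nabla u(t,Y_t)=\operatorname{diag}(-S,S)+\mathcal E$. By \eqref{Y1} and \eqref{final},
\[
\int_{I_j\cap[0,t(r)]}|\mathcal E|\,\dd t\lesssim\ep\,(r/\ell_j)^{\sigma/2}.
\]
The slope solves $\varkappa'=2S\varkappa+O(|\mathcal E|(1+\varkappa^2))$. We integrate backward from $t(r)$ and use \eqref{cumul}. As long as $|\varkappa|\le7$, we get for small $\ep$
\[
|\varkappa(t)|\le e^{C\ep}\bigg(5\Big(\frac r{\ell(t)}\Big)^{2c_2\ep}+C\int_t^{t(r)}\Big(\frac{\ell(t')}{\ell(t)}\Big)^{2c_2\ep}|\mathcal E(t')|\,\dd t'\bigg)\le6\Big(\frac r{\ell(t)}\Big)^{2c_2\ep}.
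\]
By continuity this holds down to $t=0$, and $\xi_1$ stays positive.

\textit{Step 3: H\"older continuity of the tangent.}
Let $\mathsf T(r)$ be the unit tangent of the curve $r\mapsto Y_0(x(r))$. By Step 2, \eqref{Y2} and $|x''(r)|\lesssim1/r$, for $0<r\le r'\le\frac12$,
\[
|\mathsf T(r)-e_1|\lesssim r^{2c_2\ep},\qquad|\mathsf T(r)-\mathsf T(r')|\lesssim r^{-2}|r-r'|^{\sigma_1}.
\]
We use the second bound if $r'-r\le(r')^{4/\sigma_1}$, and the first one otherwise. This shows that $\mathsf T$ is H\"older continuous on $[0,\frac12]$, with $\mathsf T(0)=e_1$. By \eqref{Y2}, the arc length between the parameters $r$ and $r'$ is finite and $\gtrsim|r-r'|^{3/2}$. So $\mathsf T$ is also H\"older continuous in arc length. The branch in the second quadrant is the mirror image, and it joins this one with the same horizontal tangent. Hence $\partial D_1$ and $\partial D_2$ are $C^{1,\mu}$ Jordan curves for some $\mu\in(0,\sigma_1]$.

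For $t<1$ the map $X_{0,t}$ is a $C^{1,\sigma}$ diffeomorphism, so the curves $X_{0,t}(\partial D_i)$ are $C^{1,\mu}$. By \eqref{displ} they converge uniformly to $\partial D_i^*$. Since $h\le\frac\pi8$, this proves assertion (3).

\section{Proof of Theorem \ref{main}: the uniqueness part}\label{sec:uni}

Let $(\tilde\rho,\tilde u)$ be another strong solution with the same data, and suppose that it coincides with $(\rho,u)$ up to a time $t_*<1$. It suffices to show that they coincide a little longer. Let $X$ and $\tilde X$ be the two flows starting at time $t_*$, and let $\Sigma$ be the patch boundary at that time, a union of four $C^1$ curves. On a short time interval, the maps $X_\omega=(1-\omega)X+\omega\tilde X$, $0\le\omega\le1$, satisfy $|\nabla X_\omega-\mathrm{Id}|\le\frac12$. They are therefore uniformly bi-Lipschitz.

Put $e=\tilde u-u$. Any point where $\tilde\rho\ne\rho$ lies on $X_\omega(\Sigma)$ for some $\omega$. Since $\frac12<\alpha<1$, the space $H^\alpha$ is invariant under bi-Lipschitz maps and has traces in $L^2(\Sigma)$. By the area formula,
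\[
\int|\tilde\rho-\rho||e|\,\dd x\lesssim\int_0^1\!\!\int_\Sigma|e\circ X_\omega||\tilde X-X|\,\dd\mathcal H^1\dd\omega\lesssim\|e\|_{H^\alpha}\|\tilde X-X\|_{L^2(\Sigma)}.
\]
We have $\partial_t(\tilde X-X)=e\circ\tilde X+(u\circ\tilde X-u\circ X)$. The trace inequality and Gronwall's inequality thus give
\[
\|(\tilde X-X)(t)\|_{L^2(\Sigma)}\lesssim\int_{t_*}^t\|e\|_{H^\alpha}\,\dd t'.
\]

With $\dot u=\partial_tu+u\cdot\nabla u$, the difference satisfies
\[
\tilde\rho(\partial_te+\tilde u\cdot\nabla e)+\Lambda^se+\nabla p=-\tilde\rho\,e\cdot\nabla u-(\tilde\rho-\rho)\dot u .
\]
Let $\mathcal N(t)=\|e\|^2_{L^\infty(t_*,t;L^2)}+\|e\|^2_{L^2(t_*,t;H^\alpha)}$. The energy estimate yields
\[
\mathcal N(t)\lesssim\Big(t-t_*+\|\nabla u\|_{L^1(t_*,t;L^\infty)}+(t-t_*)^{1/2}\|\dot u\|_{L^2(t_*,t;L^\infty)}\Big)\mathcal N(t).
\]
By \eqref{final}, the bracket tends to $0$ as $t\to t_*$. Hence $e=0$, and then $\tilde\rho=\rho$, for a short time after $t_*$. This completes the proof of Theorem \ref{main}. \qed

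\section{Proof of Theorem \ref{free}}\label{sec:free}

Take the solution constructed above with $q=1$, and let $\frac2\beta<p<\infty$. Then $\frac2p<\beta<1-\gamma$. By \eqref{abound} and \eqref{gbound},
\[
\|a(t)\|_{L^p}+\|f(t)\|_{L^p}\lesssim\ell^{\frac2p-b}.
\]
By \eqref{final}, both $\partial_tu-a$ and $u\cdot\nabla u$ belong to $E^{\infty,2}_b\cap E^{2,\infty}_b$. We interpolate between these two spaces, and then apply $\PP$ and $\QQ$ to the momentum equation. This gives
\begin{equation}\label{Lp}
2^{j/2}\big\|(\partial_tu,\Lambda^su,\nabla\pi)\big\|_{L^2(I_j;L^p)}\lesssim\ell_j^{\frac2p-b},\qquad\|u(t)\|_{L^p}\lesssim\ell^{\frac2p-\beta}.
\end{equation}
The second bound follows from the first by integrating in time, because $\frac2p<\beta$.

For $k\ge j_0$ and $0\le t<1$ define
\[
\big(\rho^{(k)},u^{(k)}\big)(t,x)=\big(\rho,\ \ell_k^\beta u\big)\big(1-2^{-k}(1-t),\ \ell_kx\big).
\]
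By \eqref{scaling}, this pair solves \eqref{INS} with a force supported in $\{|x|\ge3/\ell_k\}$. The rescaling maps $I_{j+k}$ onto $I_j$. So the bound for $\|u\|_\XX$, the bounds \eqref{Lp}, and the lower bound for $\sup_{I_j\times B_{\ell_j}}|u|$ in Proposition \ref{lower} hold for $u^{(k)}$, uniformly in $k$ and for all $j\ge0$.

Along a subsequence, $u^{(k)}$ converges locally uniformly and boundedly on each $[0,T]\times\RR^2$, $\rho^{(k)}$ converges weakly-$*$ in $L^\infty$, and the pressure gradients converge weakly in $L^2(0,T;L^p)$. We can therefore pass to the limit in the conservative form of \eqref{INS}. The force disappears, since its support leaves every compact set. The limit inherits all the upper bounds, and with this regularity the conservative form is equivalent to \eqref{INS}. The lower bound is taken over the compact sets $I_j\times\overline{B_{\ell_j}}$, so it survives as well. Hence the limit satisfies \eqref{rate}. \qed

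\end{document}
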